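\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[critical quasi-geostrophic equation]{A short proof of global
well-posedness for the critical dissipative quasi-geostrophic equation
in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dong and Du that the critical
dissipative quasi-geostrophic equation in $\bR^2$ is globally
well-posed for arbitrary $H^1$ data. Where an increment of the
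solution most exceeds the modulus of continuity
$\frac1{100}\log(1+Ls)$, transport and dissipation combine into one
integral operator whose kernel is positive near the origin. Truncating
this kernel and integrating by parts once gives a uniform Lipschitz
bound. The rest consists of energy estimates, which also give the
decay in time of higher order Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem for the dissipative
quasi-geostrophic equation
\begin{equation}
\label{qg}
\left\{\begin{array}{ll}
\theta_t+u\cdot\nabla\theta+\Lambda^\gamma\theta=0
\quad&\text{in }(0,\infty)\times\bR^2,\\
\theta(0,\cdot)=\theta_0&\text{in }\bR^2.
\end{array}\right.
\end{equation}
Here $\Lambda=(-\Delta)^{1/2}$, $0<\gamma\le2$, and the real scalar
$\theta$ generates the incompressible velocity
$$
u=\cR^\perp\theta=(-\cR_2\theta,\cR_1\theta),\qquad
\cR_j=\partial_j\Lambda^{-1}.
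$$
Our aim is a simple proof of global well-posedness when $\gamma=1$ and
$\theta_0\in H^1$.

The equation describes the surface temperature of a rapidly rotating
stratified fluid, and it has long served as a two-dimensional model for
the equations of three-dimensional incompressible flow; see
\cite{CMT}. Global regularity in the sub-critical range $\gamma>1$ is
classical \cite{CW}. At the critical value $\gamma=1$, transport and
dissipation scale in the same way. In this case Constantin, C\'ordoba
and Wu \cite{CCW} treated data that are small in $L^\infty$. For large
$H^1$ data, local solutions were constructed by Miura \cite{Miura} and
Ju \cite{Ju07}, and Dong \cite{Dong} showed that they are smooth for
positive time.

Global regularity for large data is due to Kiselev, Nazarov and Volberg
\cite{KNV}, who found a modulus of continuity preserved by the periodic
flow, and to Caffarelli and Vasseur \cite{CaV}, who used De Giorgi's
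method. Dong and Du \cite{DD} carried the argument of \cite{KNV} over
to $\bR^2$ and obtained the $H^1$ theorem considered here. Miao and Xue
\cite{MX} later used a modulus of logarithmic growth to get a gradient
bound that is exponential in $\|\theta_0\|_{L^\infty}$. Further proofs
of global regularity were given by Kiselev and Nazarov \cite{KN},
Constantin and Vicol \cite{CoV}, and Constantin, Tarfulea and Vicol
\cite{CTV}.

The simplest proof known to us is the recent one of Caselli \cite{Cas},
for smooth periodic data. Like \cite{CTV}, it has two stages. One
maximum principle propagates a small H\"older exponent, and a second
one bounds the gradient. Each stage needs a nonlinear lower bound for
the quadratic form $f\Lambda f-\frac12\Lambda f^2$ and an upper bound
for the velocity in terms of that form; in \cite{Cas} these come from
an identity for the harmonic extension. The method of \cite{KNV} has
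only one stage, but it needs a modulus of continuity for $u$, a
separate lower bound for the dissipation, and a comparison of the two
at small and at large distances. This suggests the following question.

\smallskip
\noindent{\em Can the gradient be bounded in one stage, without
estimating the velocity and the dissipation separately?}
\smallskip

We show that it can. The transport term enters the maximum principle
only through the operator $\Lambda+p\cdot\cR^\perp$, where $p$ is a
constant vector. This operator has the kernel
$$
\frac{1-p\cdot y^\perp}{2\pi|y|^3},
$$
which is positive for $|y|<1/|p|$. At a maximum point we may therefore
flatten its singularity. One integration by parts then shows that the
modulus $\frac1{100}\log(1+Ls)$ is preserved (Lemma \ref{lem:mod}).
There is no H\"older stage, no quadratic form, no distinction of cases,
and no use of the $L^\infty$ maximum principle. Energy estimates lead
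from there to the full theorem (Theorem \ref{thm:main}). The only
result on \eqref{qg} that we take from the literature is the local
existence of smooth solutions for smooth data.

Several ingredients are borrowed. Preserved moduli of continuity come
from \cite{KNV}, and the exponential gradient bound \eqref{lip} is,
apart from its explicit constants, that of \cite{MX}. The idea of
letting the dissipation pay for the singular part of the velocity
appears in Kiselev \cite{Kis}; see also \cite{DKSV}. Truncating a
kernel and moving a derivative or a difference onto it is the device
behind the lower bounds of \cite{CoV,CTV}. Taking a global maximum in
doubled variables, rather than a first time of contact, is standard for
viscosity solutions \cite{IL}. The energy arguments are of a familiar
kind. What we contribute is the treatment of both terms as one kernel,
and the resulting short verification for an explicit modulus.

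In Section \ref{sec:main} we state the local results and the main
theorem, which is proved in Section \ref{sec:proof}. Section
\ref{sec:decay} contains a decay estimate and, to keep the note
self-contained, a proof of the known local theory in $H^1$.

\section{Main Theorem}
\label{sec:main}

From now on $\gamma=1$. We write $\|\cdot\|$ for the norm of
$L^2(\bR^2)$ and put
$$
H^\infty=\bigcap_kH^k(\bR^2),\qquad
X_T=C([0,T];H^1)\cap L^2(0,T;H^{3/2}).
$$
A solution is called \emph{smooth} on a time interval $I$ if it belongs
to $C^1(I;H^k)$ for every $k$. We shall often use that $\cR^\perp$
preserves the norms $\|\Lambda^s\cdot\|$, together with the Sobolev
inequality
\begin{equation}
\label{sob}
\|g\|_{L^4}^2\le C_0\|\Lambda^{1/2}g\|^2 .
\end{equation}
In particular, for $\theta\in X_T$ both $u\cdot\nabla\theta$ and
$\Lambda\theta$ lie in $L^2((0,T)\times\bR^2)$, so \eqref{qg} makes
sense.

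We take for granted the classical local existence theorem, which is
proved by the energy method; see, for instance,
\cite[Proposition 4.1]{MX}.

\begin{proposition}
\label{prop:smooth}
For every $\theta_0\in H^\infty$ there is $T>0$ such that \eqref{qg}
has a unique smooth solution on $[0,T]$.
\end{proposition}

Its counterpart for $H^1$ data is known from \cite{Miura,Ju07,Dong}. We
prove it again in Section \ref{sec:decay}.

\begin{proposition}
\label{prop:local}
Let $\theta_0\in H^1$. For every $T>0$, problem \eqref{qg} has at most
one solution in $X_T$. For some $T>0$ it has a solution in $X_T$ that
is smooth on $(0,T]$.
\end{proposition}

Here is the theorem of Dong and Du \cite{DD}.

\begin{theorem}
\label{thm:main}
For every $\theta_0\in H^1(\bR^2)$, problem \eqref{qg} has exactly one
global solution that belongs to $X_T$ for all $T>0$. This solution is
smooth on $(0,\infty)$, and
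\begin{equation}
\label{class}
\theta\in C_b([0,\infty);H^1)\cap
L^2(0,\infty;\dot H^{1/2}\cap\dot H^{3/2}).
\end{equation}
\end{theorem}

\begin{remark}
In \cite{DD} the second space is printed as $L^2(0,\infty;H^{3/2})$.
On the infinite time interval the norm has to be read as the
homogeneous one, which is the norm estimated there. Indeed, $\|\theta\|$
need not be square integrable in time. For radial data we have
$u\cdot\nabla\theta=0$ and $\theta=e^{-t\Lambda}\theta_0$, and the
choice $\hat\theta_0=|\xi|^{-1/2}\mathbf 1_{\{|\xi|<1\}}$ gives
$\int_0^\infty\|\theta\|^2\,dt=c\int_{|\xi|<1}|\xi|^{-2}\,d\xi=\infty$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first bound the gradient of a smooth solution, and then its Sobolev
norms. For $f\in H^\infty$ we have the standard formulas
\begin{equation}
\label{kernels}
\begin{split}
\Lambda f(0)&=\frac1{2\pi}\pv\int_{\bR^2}\frac{f(0)-f(y)}{|y|^3}\,dy,\\
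\cR^\perp f(0)&=\frac1{2\pi}\pv\int_{\bR^2}\frac{y^\perp f(y)}{|y|^3}\,dy,
\end{split}
\end{equation}
where $y^\perp=(-y_2,y_1)$. All principal values are limits of
integrals over the annuli $\eta<|y|<1/\eta$ as $\eta\to0$, so odd
integrands contribute nothing.

\begin{definition}
Let $\epsilon=1/100$, $L>0$ and
$$
\omega(s)=\epsilon\log(1+Ls),\qquad s\ge0.
$$
A function $g$ \emph{obeys} $\omega$ if $g(x+h)-g(x)\le\omega(|h|)$ for
all $x,h\in\bR^2$.
\end{definition}

\begin{lemma}
\label{lem:mod}
Let $\theta$ be a smooth solution on $[0,T]$. If $\theta_0$ obeys
$\omega$, then so does $\theta(t,\cdot)$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Suppose, to the contrary, that
$$
m:=\sup_{t\in[0,T],\ x,h\in\bR^2}
\big[\theta(t,x+h)-\theta(t,x)-\omega(|h|)\big]>0 .
$$
Since $\theta\in C([0,T];H^2)$, it is bounded and tends to zero as
$|x|\to\infty$, uniformly in $t$. Since also $\omega(s)\to\infty$ as
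$s\to\infty$, the supremum is attained at some $(t,x,h)$. Necessarily
$t>0$ and $h\ne0$, and after a translation $x=0$. We drop $t$ from the
notation and set
$$
f=\theta(\cdot+h)-\theta,\qquad \rho=|h|,\qquad
r=\frac1{\omega'(\rho)},\qquad p=\frac{h}{\rho r}.
$$
Then $|p|=1/r$, and $f$ has the global maximum
$F:=f(0)=m+\omega(\rho)>0$. At the maximum point,
$\nabla\theta(h)=\nabla\theta(0)=p$ and $f_t(0)\ge0$. Subtracting the
equation at $0$ from the equation at $h$ and using \eqref{kernels}, we
find
$$
0\ge\Lambda f(0)+p\cdot\cR^\perp f(0)
=\frac1{2\pi}\pv\int\big(F-f(y)\big)\,
\frac{1-p\cdot y^\perp}{|y|^3}\,dy .
$$
The integrand is nonnegative for $|y|\le r$. Hence the integral does
not increase if we replace the kernel by
$$
K(y)=\frac{1-p\cdot y^\perp}{\max(|y|,r)^3}.
$$
Since $\pv\int K\,dy=3\pi/r$ and $K\in H^1(\bR^2)$, an integration by
parts gives
\begin{equation}
\label{parts}
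\begin{split}
\frac{3\pi F}{r}\le\int fK\,dy
&=\int_0^1\!\!\int h\cdot\nabla\theta(y+\tau h)\,K(y)\,dy\,d\tau\\
&=-\int_0^1\!\!\int\theta(y+\tau h)\,h\cdot\nabla K(y)\,dy\,d\tau .
\end{split}
\end{equation}
As $p$ is parallel to $h$, the function $h\cdot\nabla K$ vanishes for
$|y|<r$, while for $|y|>r$
$$
h\cdot\nabla K=-\frac{3(1-p\cdot y^\perp)(h\cdot y)}{|y|^5},
\qquad |h\cdot\nabla K|\le\frac{6\rho}{r|y|^3}.
$$
It has mean zero on each circle centered at the origin. In
\eqref{parts} we may thus replace $\theta(y+\tau h)$ by
$\theta(y+\tau h)-\theta(\tau h)$, whose absolute value is at most
$m+\omega(|y|)$. In polar coordinates this yields
\begin{equation}
\label{key}
F\le4\rho\int_r^\infty\frac{m+\omega(s)}{s^2}\,ds .
\end{equation}

We now use the formula for $\omega$. Since
$L/(1+L\rho)=1/(\epsilon r)$ and $\log(1+a)\le\sqrt a$ for $a\ge0$,
$$
m+\omega(s)=F+\epsilon\log\frac{1+Ls}{1+L\rho}
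\le F+\epsilon\log\Big(1+\frac s{\epsilon r}\Big)
\le F+\sqrt{\frac{\epsilon s}{r}} .
$$
Moreover, $\rho/r=\rho\,\omega'(\rho)$ is at most $\epsilon$, and by
concavity it is also at most $\omega(\rho)\le F$. Therefore \eqref{key}
gives
$$
F\le\frac{4\rho}{r}\big(F+2\sqrt\epsilon\big)
\le\big(4\epsilon+8\sqrt\epsilon\big)F=0.84\,F,
$$
which is impossible.
\end{proof}

For a solution $\theta$ and $s\ge0$, write
$E_s(t)=\|\Lambda^s\theta(t,\cdot)\|^2$. By H\"older's inequality in
the Fourier variable, $E_s$ is log-convex in $s$.

\begin{proposition}
\label{prop:global}
For $\theta_0\in H^\infty$, problem \eqref{qg} has a smooth solution on
$[0,\infty)$. For all $t\ge0$ it satisfies
\begin{gather}
\label{lip}
\|\nabla\theta(t,\cdot)\|_{L^\infty}\le
A:=\|\nabla\theta_0\|_{L^\infty}\,e^{200\|\theta_0\|_{L^\infty}},\\
\label{E0}
E_0(t)+2\int_0^tE_{1/2}\,d\tau=E_0(0),\\
\label{E1}
E_1(t)+\int_0^tE_{3/2}\,d\tau\le E_1(0)+\tfrac12A^2E_0(0),\\
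\label{Ek}
E_k'+E_{k+1/2}\le C_kE_{3/2}E_k,\qquad k=2,3,\dots,
\end{gather}
where $C_k$ depends only on $k$.
\end{proposition}

\begin{proof}
We may assume $\theta_0\not\equiv0$. Let $[0,T^*)$ be the maximal
interval of existence of the smooth solution given by Proposition
\ref{prop:smooth}. We prove the four estimates on this interval.

Put $M=\|\theta_0\|_{L^\infty}$, $G=\|\nabla\theta_0\|_{L^\infty}$ and
$L=100A$. Then
$$
\omega(2M/G)=\tfrac1{100}\log\big(1+200Me^{200M}\big)\ge2M,
$$
because $1+ae^a\ge e^a$. By concavity and monotonicity,
$\omega(s)\ge\min(Gs,2M)$, so $\theta_0$ obeys $\omega$. Since
$\omega(s)\le As$, Lemma \ref{lem:mod} gives \eqref{lip}.

Testing the equation with $\theta$ gives \eqref{E0}, because
$\operatorname{div}u=0$. Testing with $-\Delta\theta$ and using
$\|\nabla u\|=\|\nabla\theta\|$, we get
$$
E_1'+2E_{3/2}\le2\int|\nabla u||\nabla\theta|^2\,dx\le2AE_1
\le E_{3/2}+A^2E_{1/2}.
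$$
Together with \eqref{E0}, this proves \eqref{E1}.

Next apply $\nabla^k$ to the equation and test with $\nabla^k\theta$.
The term in which no derivative falls on $u$ vanishes. By the Leibniz
rule and \eqref{sob},
\begin{align*}
E_k'+2E_{k+1/2}
&\le C\sum_{j=1}^k\|\nabla^ju\|_{L^4}\|\nabla^{k+1-j}\theta\|_{L^4}
\|\nabla^k\theta\|\\
&\le C\sum_{j=1}^k\big(E_{j+1/2}\,E_{k+3/2-j}\,E_k\big)^{1/2}
\le C\big(E_{3/2}\,E_{k+1/2}\,E_k\big)^{1/2}.
\end{align*}
The last step is log-convexity. Young's inequality gives \eqref{Ek}.

By \eqref{E0}--\eqref{Ek} and Gronwall's inequality, $\theta$ is
bounded on $[0,T^*)$ in every $H^k$. By the equation, so is $\theta_t$.
If $T^*$ were finite, $\theta(t,\cdot)$ would converge in every $H^k$
as $t\uparrow T^*$, and Proposition \ref{prop:smooth} would continue
the solution beyond $T^*$. Hence $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
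Proposition \ref{prop:local} gives uniqueness. It also gives, for some
$T>0$, a solution in $X_T$ that is smooth on $(0,T]$. Continue it from
$\theta(T,\cdot)\in H^\infty$ by Proposition \ref{prop:global}. The
bounds in \eqref{class} hold on $[0,T]$ by the definition of $X_T$, and
on $[T,\infty)$ by \eqref{E0} and \eqref{E1}.
\end{proof}

\section{A decay estimate and the local theory}
\label{sec:decay}

A weighted form of \eqref{Ek} gives both smoothing for small times and
decay for large times. Note that Proposition \ref{prop:global} was
proved without Proposition \ref{prop:local}, so we may use it here.

\begin{lemma}
\label{lem:weight}
Let $\theta$ be a solution from Proposition \ref{prop:global}, let
$0<T\le\infty$, and suppose that
$\sup_{t<T}E_1+\int_0^TE_{3/2}\,dt\le N$. Then for every integer
$k\ge1$,
$$
\sup_{0<t<T}t^{2k-2}E_k+\int_0^Tt^{2k-2}E_{k+1/2}\,dt\le C(k,N).
$$
\end{lemma}

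\begin{proof}
The case $k=1$ is the hypothesis. Let $k\ge2$ and $a=2k-2$. From
\eqref{Ek} and $E_k^2\le E_{k-1/2}E_{k+1/2}$ we obtain
$$
(t^aE_k)'+\tfrac12t^aE_{k+1/2}
\le C_kE_{3/2}\,t^aE_k+\tfrac12a^2t^{a-2}E_{k-1/2}.
$$
The integral of the last term is bounded by the case $k-1$, and
$t^aE_k$ vanishes at $t=0$. Gronwall's inequality completes the
induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $\theta,\tilde\theta\in X_T$ be solutions, possibly with different
data. Their difference $v=\theta-\tilde\theta$ satisfies
$$
v_t+\tilde u\cdot\nabla v+\Lambda v=-\cR^\perp v\cdot\nabla\theta,
$$
with every term in $L^2((0,T)\times\bR^2)$. Testing with $v$ and using
\eqref{sob}, we get
$$
\frac12\frac d{dt}\|v\|^2+\|\Lambda^{1/2}v\|^2
\le\|v\|\,\|\nabla\theta\|_{L^4}\|v\|_{L^4}
\le\|\Lambda^{1/2}v\|^2+C\|\Lambda^{3/2}\theta\|^2\|v\|^2 .
$$
Hence
\begin{equation}
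\label{stab}
\sup_{0\le t\le T}\|v(t)\|\le\|v(0)\|
\exp\Big(C\int_0^T\|\Lambda^{3/2}\theta\|^2\,dt\Big),
\end{equation}
which proves uniqueness.

For existence, choose $\theta_0^n\in H^\infty$ with
$\theta^n_0\to\theta_0$ in $H^1$ and $\|\theta_0^n\|\le\|\theta_0\|$.
Let $\theta^n$ be the solutions given by Proposition
\ref{prop:global}. For $0<\delta\le\delta_0:=1/(4C_0)$, fix
$\phi\in H^\infty$ with $\|\nabla(\theta_0-\phi)\|<\delta$. Then
$w=\theta^n-\phi$ solves
$$
w_t+u^n\cdot\nabla w+\Lambda w=-u^n\cdot\nabla\phi-\Lambda\phi,
\qquad u^n=\cR^\perp w+\cR^\perp\phi .
$$
Testing with $-\Delta w$, and using \eqref{sob} and
$\|u^n\|\le\|\theta_0\|$, we find
\begin{align*}
\frac12\frac d{dt}\|\nabla w\|^2+\|\Lambda^{3/2}w\|^2
&\le\int|\nabla u^n||\nabla w|^2\,dx
+\|\nabla(u^n\cdot\nabla\phi+\Lambda\phi)\|\,\|\nabla w\|\\
&\le C_0\|\nabla w\|\,\|\Lambda^{3/2}w\|^2+B\big(1+\|\nabla w\|^2\big),
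\end{align*}
where $B>0$ depends only on $\phi$ and $\|\theta_0\|$. As long as
$\|\nabla w\|\le2\delta$, it follows that
$$
\frac d{dt}\|\nabla w\|^2+\|\Lambda^{3/2}w\|^2\le B':=2B(1+4\delta^2).
$$
For large $n$ we have $\|\nabla w(0)\|<\delta$, and so by continuity
\begin{equation}
\label{short}
\|\nabla w(t)\|^2+\int_0^t\|\Lambda^{3/2}w\|^2\,d\tau\le2\delta^2
\qquad\text{for }0\le t\le T_\delta:=\delta^2/B'.
\end{equation}

Take $T=T_{\delta_0}$. By \eqref{E0} and \eqref{short}, the sequence
$\theta^n$ is bounded in $X_T$, so by \eqref{stab} it converges in
$C([0,T];L^2)$. By Lemma \ref{lem:weight} and interpolation, it
converges in $C([\eta,T];H^k)$ for all $k$ and all $\eta\in(0,T)$. The
limit $\theta$ is therefore a smooth solution on $(0,T]$, and it lies
in $L^2(0,T;H^{3/2})$ by Fatou's lemma. Finally, for each
$\delta\le\delta_0$, \eqref{short} gives
$\|\nabla(\theta(t)-\theta_0)\|\le3\delta$ when
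$t\le\min(T,T_\delta)$. Thus $\theta(t)\to\theta_0$ in $H^1$ as
$t\to0$, and $\theta\in X_T$.
\end{proof}

We close with the decay estimate. In \cite{DD} it is stated with
$t^{\beta-\sigma}$ in place of $t^\beta$, for $0<\sigma<1$ and
$\beta\ge\sigma$.

\begin{theorem}
For every $\beta\ge0$, the solution in Theorem \ref{thm:main} satisfies
$$
\sup_{t\ge1}\,t^\beta\|\theta(t,\cdot)\|_{\dot H^{1+\beta}}<\infty .
$$
\end{theorem}

\begin{proof}
By \eqref{class}, Lemma \ref{lem:weight} applies to
$\theta(t+\frac12,\cdot)$ with $T=\infty$. This proves the claim for
integer $\beta$, and log-convexity gives the other values.
\end{proof}

\end{document}
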